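\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lip}{\mathcal{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\scal}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{Reflected backward stochastic differential equations in prox-regular sets of arbitrary dimension}
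\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study backward stochastic differential equations with normal reflection in a compact prox-regular subset of $\R^d$, which may have corners, cusps, or empty interior. We prove existence, uniqueness, and Lipschitz dependence on the terminal value, for all terminal values and all Lipschitz generators, if the intrinsic metric of the set is CAT(0) or if the set satisfies a sharp size condition. In the plane, the problem is well posed exactly when the set is simply connected. For the zero generator we characterize, in every dimension, the sets on which the problem is solvable with Lipschitz dependence in $L^p$.
\end{abstract}

\section*{Introduction}

A reflected backward stochastic differential equation describes a process which has to reach a prescribed random value at the final time without leaving a given set. Such equations appeared in \cite{EKP} for a scalar process above an obstacle, in connection with optimal stopping, and in \cite{GP} for convex subsets of $\R^d$. Given a Brownian motion $W$, a closed set $D\subset\R^d$, a terminal value $\xi$ in $D$, and a generator $f$, one looks for adapted processes $Y,Z,K$ such that
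\begin{equation}\label{i1}
Y_t=\xi+\int_t^T f(s,Y_s,Z_s)\dd s-\int_t^T Z_s\dd W_s-(K_T-K_t),\qquad Y_t\in D,
\end{equation}
and $\mathrm{d}K_t$ is an outward normal to $D$ at $Y_t$.

If $D$ is convex, monotonicity of the normal cone gives well-posedness for all Lipschitz generators, see \cite{GP}, and \cite{KRS} for moving convex sets. For forward equations, convexity was relaxed long ago to an exterior sphere condition together with an interior condition \cite{LS,Sai}. The backward case is different. The exterior sphere condition leads to a Gronwall factor which is exponential in the variation of $K$. This factor stands inside a conditional expectation, where it need not be integrable, and uniqueness can indeed fail.

Non-convex domains were taken up by Chassagneux, Nadtochiy, and Richou \cite{CNR}. They treated smooth, weakly star-shaped domains, either under a smallness assumption or for Markovian data. Arnaudon, Chassagneux, Nadtochiy, and Richou \cite{ACNR} then used the intrinsic geometry of $D$ to obtain well-posedness in bounded simply connected \emph{planar} domains which are locally $C^2$-diffeomorphic to convex sets. To our knowledge, the problem has remained open in dimension $d\ge3$ for non-Markovian data without smallness, and in every dimension for general sets with the exterior sphere property.

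When $D$ is a smooth manifold and $f=0$, a solution of \eqref{i1} is a martingale in $D$ with prescribed terminal value. Kendall \cite{Ken90,Ken91,Ken92} showed that this problem is governed by convex functions on $D\times D$ which vanish only on the diagonal. Further existence results are due to Picard \cite{Pic}, Darling \cite{Dar}, and Arnaudon \cite{Arn}, and generators were added by Blache \cite{Bla}. These arguments use the smoothness of the manifold. Sturm \cite{Stu} developed a martingale theory in metric spaces of nonpositive curvature, which does not involve the equation \eqref{i1}.

In this paper $D$ is only assumed to be compact, connected, and prox-regular. Under a hypothesis of Kendall's type, we prove in Theorem \ref{t1} that \eqref{i1} has exactly one solution for every terminal value and every Lipschitz generator. Uniqueness holds without any integrability restriction on the solution. The hypothesis is satisfied whenever the intrinsic metric of $D$ is CAT(0), whatever the dimension and the size of $D$ (Corollary \ref{c1}). In the plane we conclude that the problem is well posed if and only if $D$ is simply connected (Corollary \ref{c2}); this includes the domains of \cite{ACNR}. The hypothesis also holds for every $r$-prox-regular set in an open ball of radius $r$, and this radius is optimal (Corollary \ref{c3}). For $f=0$, Theorem \ref{t2} gives a necessary and sufficient condition for solvability with Lipschitz dependence in $L^p$.

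Our starting point is the treatment of non-convex sweeping processes by Krej\v c\'\i, Monteiro, and Recupero \cite{KMR}. They express the normal cone condition as an integral inequality with a quadratic correction weighted by the variation of the reflection term. They bound this variation by a suitable choice of test point, and they prove convergence of Moreau's catching-up algorithm \cite{Mor} by testing two approximations against each other. We carry out this program backward in time. In \cite{KMR} the test point lies in an interior ball. Here it is the solution itself at a later time, so that no interior is needed. This gives solutions on short time intervals. To continue them, we prove an It\^o inequality for geodesically convex functions on $D$, in which neither the set nor the function is smooth. This inequality is the main new tool.

The text is organized in the following way. Section \ref{pro} contains the geometry of prox-regular sets, and Section \ref{state} formulates the problem. A priori estimates are derived in Section \ref{apr}. In Section \ref{dis} we solve the problem for Lipschitz data by the catching-up algorithm. The main theorems are proved in Section \ref{gen} and applied to particular classes of sets in Section \ref{par}. Appendix \ref{appe} collects two elementary probabilistic facts.

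\section{Prox-regular sets and their geodesics}\label{pro}

\begin{definition}\label{d1}
Let $r>0$. A nonempty compact connected set $D\subset\R^d$ is \emph{$r$-prox-regular} if every $x$ with $\dist(x,D)<r$ has exactly one nearest point $\Pi x$ in $D$.
\end{definition}

Such a set is fixed from now on. Its normal cone at $a\in D$ is
\begin{equation}\label{e1}
N(a)=\Big\{n\in\R^d:\ \scal{n,c-a}\le\frac{|n|}{2r}|c-a|^2\ \text{ for all }c\in D\Big\}.
\end{equation}
We use two classical facts, see \cite[Theorem 4.8]{Fed} and \cite[Theorem 4.1]{PRT}.
\begin{itemize}
\item[(P1)] If $\scal{n,c-a}\le\lambda|c-a|^2$ for some $\lambda\ge0$ and all $c\in D$, then $n\in N(a)$. In particular, $x-a\in N(a)$ whenever $a$ is a nearest point to $x$.
\item[(P2)] If $x,x'$ have distance at most $s<r$ from $D$, then $|\Pi x-\Pi x'|\le\frac{r}{r-s}|x-x'|$.
\end{itemize}
The product $D\times D$ is again $r$-prox-regular. Its projection acts componentwise, and its normal cones are $N(a)\times N(b)$. The letter $C$ denotes constants which may change from line to line.

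\begin{lemma}\label{l1}
Every $D$-valued random variable $X$ satisfies $\dist(\E X,D)\le\frac1r\E|X-\E X|^2$.
\end{lemma}

\begin{proof}
Let $a$ be a nearest point to $\E X$, and put $\delta=|\E X-a|$ and $v=\E|X-\E X|^2$. Then $\delta^2\le v$, and (P1) gives
$\delta^2=\E\scal{\E X-a,X-a}\le\frac{\delta}{2r}(v+\delta^2)\le\frac{\delta v}{r}$.
\end{proof}

Let $\rho(a,b)$ be the infimum of the lengths of curves in $D$ from $a$ to $b$. Projecting the segment $[a,b]$ and using (P2), we get $\rho(a,b)\le2|a-b|$ if $|a-b|\le r$. Since $D$ is compact and connected, $\rho(a,b)\le C|a-b|$ for all $a,b\in D$, and the infimum is attained. A \emph{geodesic} is a shortest curve with constant speed, or equivalently a minimizer of $\int|\dot\gamma|^2$ with given endpoints. Thus the geodesics of $D\times D$ are the pairs of geodesics of $D$. The next lemma is known (see \cite{Can}), and we include a short proof.

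\begin{lemma}\label{l2}
Every locally shortest curve $\gamma$ in $D$ with constant speed belongs to $W^{2,\infty}$, and
\begin{equation}\label{e2}
\ddot\gamma\in N(\gamma),\qquad|\ddot\gamma|\le|\dot\gamma|^2/r\qquad\text{a.\,e.}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\gamma$ is a geodesic. Let $\varphi$ be Lipschitz and vanish at the endpoints, and suppose that $\dist(\gamma+\ve\varphi,D)\le\ve\lambda$ for a continuous function $\lambda$ and all small $\ve>0$. Comparison with $\Pi(\gamma+\ve\varphi)$ gives $\int|\dot\gamma|^2\le\int(1-\ve\lambda/r)^{-2}|\dot\gamma+\ve\dot\varphi|^2$, hence
\[
0\le\int\scal{\dot\gamma,\dot\varphi}+\frac{|\dot\gamma|^2}{r}\int\lambda .
\]
The choice $\lambda=|\varphi|$ is always possible and proves the bound on $\ddot\gamma$. For $\varphi=\vartheta(c-\gamma)$, where $c\in D$ and $\vartheta\ge0$ is a test function, Lemma \ref{l1} allows us to take $\lambda=\vartheta|c-\gamma|^2/r$. Hence $\scal{\ddot\gamma,c-\gamma}\le r^{-2}|\dot\gamma|^2|c-\gamma|^2$ almost everywhere. We let $c$ run through a countable dense set and apply (P1).
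\end{proof}

A function $\Phi$ on $D$ is called \emph{$\mu$-convex}, with $\mu\ge0$, if $s\mapsto\Phi(\gamma(s))-\mu|\dot\gamma|^2s^2$ is convex for every geodesic $\gamma$. For $\mu=0$ we say \emph{geodesically convex}. The following terminology is adapted from the theory of martingales in manifolds.

\begin{definition}\label{d2}
Let $p\ge1$. The set $D$ has \emph{$p$-convex geometry} if there is a lower semicontinuous, geodesically convex function $\Psi$ on $D\times D$ with
\begin{equation}\label{e3}
C^{-1}|a-b|^p\le\Psi(a,b)\le C|a-b|^p .
\end{equation}
The geometry is \emph{regular} if $\Psi$ can be chosen Lipschitz and such that, for all $a,b\in D$ and $u,v\in\R^d$,
\begin{equation}\label{e4}
\limsup_{s\downarrow0}\frac{\Psi(\Pi(a+su),\Pi(b+sv))-\Psi(a,b)}{s}
\le C\big(|u|\,|a-b|^p+|u-v|\,|a-b|^{p-1}\big).
\end{equation}
For $p=1$ the last factor is read as $1$.
\end{definition}

\begin{lemma}\label{l3}
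If $D$ has $p$-convex geometry, then it carries a bounded, lower semicontinuous, $\frac12$-convex function $\phi$. If the geometry is regular, $\phi$ can be chosen Lipschitz.
\end{lemma}

\begin{proof}
For $o\in D$ and a geodesic $\gamma$, \eqref{e1} and \eqref{e2} give
\begin{equation}\label{e5}
\big(|\gamma-o|^2\big)''\ge2|\dot\gamma|^2-\frac{|\ddot\gamma|}{r}|\gamma-o|^2 .
\end{equation}
The right-hand side is at least $|\dot\gamma|^2$ where $|\gamma-o|\le r$. Choose $M$ such that $M\Psi(a,o)\ge r^2+(\diam D)^2$ whenever $|a-o|\ge r/2$, and put
\[
\phi_o(a)=\max\big\{|a-o|^2,\ M\Psi(a,o)-r^2\big\}.
\]
Where $|a-o|>r/2$, the second entry is the larger one. Where $|a-o|<r$, both entries are convex along geodesics. Hence $\phi_o$ is geodesically convex. By \eqref{e3}, it equals $|a-o|^2$ in a neighborhood of $o$. Finitely many of these neighborhoods cover $D$, and we let $\phi$ be the sum of the corresponding functions $\phi_o$.
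\end{proof}

\section{Statement of the problem}\label{state}

Let $W$ be an $m$-dimensional Brownian motion on $[0,T]$ with augmented natural filtration $(\F_t)$. We write $\E_\sigma$ for the conditional expectation given $\F_\sigma$, and $\|\cdot\|$ for the essential supremum over all variables. The space $\B$ consists of the progressive processes $g$ with
\[
\|g\|_\B^2:=\sup_\sigma\Big\|\E_\sigma\int_\sigma^T|g_s|^2\dd s\Big\|<\infty ,
\]
where $\sigma$ runs through the stopping times. The same notation is used on subintervals. A \emph{Lipschitz generator} is a progressive map $f:[0,T]\times\Omega\times D\times\R^{d\times m}\to\R^d$ such that, for some $L\ge0$ and $a_0\in D$,
\begin{equation}\label{s1}
|f(t,a,z)-f(t,a',z')|\le L\big(|a-a'|+|z-z'|\big),\qquad f(\cdot,a_0,0)\in\B .
\end{equation}
The variation of a function $K$ on $[0,t]$ is denoted by $V(K)_t$.

\begin{problem}\label{PB}
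Let $f$ be a Lipschitz generator and let $\xi$ be an $\F_T$-measurable random variable with values in $D$. Find a continuous adapted $D$-valued process $Y$, a progressive process $Z$ with $\int_0^T|Z|^2\dd s<\infty$ a.\,s., and a continuous adapted process $K$ of finite variation with $K_0=0$, such that almost surely \eqref{i1} holds and
\begin{equation}\label{s2}
\int_s^t\scal{Y_u-c,\mathrm{d}K_u}+\frac1{2r}\int_s^t|Y_u-c|^2\dd V(K)_u\ge0
\qquad\text{for all }s<t,\ c\in D .
\end{equation}
\end{problem}

Inequality \eqref{s2} is the formulation of \cite{KMR}. By differentiation of measures, it says that the density of $\mathrm{d}K$ with respect to $\mathrm{d}V(K)$ belongs to $N(Y)$. If $f$ is replaced by a given progressive process $g$ with $\int_0^T|g|\dd s<\infty$ a.\,s., we speak of a \emph{solution with drift $g$}. In forward form,
\[
\mathrm{d}Y=-g\dd t+Z\dd W+\mathrm{d}K .
\]

In passing to the limit, the variation in \eqref{s2} may be replaced by any majorant. This observation comes from the proof of \cite[Theorem 4.2]{KMR}.

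\begin{lemma}\label{l4}
Let $y^n,K^n,A^n$ be left-continuous functions converging uniformly to $y,K,A$, where $y$ is continuous and $D$-valued and $A$ is absolutely continuous. Assume that $A^n$ is nondecreasing, that $\mathrm{d}V(K^n)\le\mathrm{d}A^n$, and that $y^n\in D$ and $\mathrm{d}K^n/\mathrm{d}V(K^n)\in N(y^n)$ hold $\mathrm{d}V(K^n)$-a.\,e. Then $K$ is absolutely continuous and $\dot K\in N(y)$ a.\,e.
\end{lemma}

\begin{proof}
We have $|K_t-K_s|\le A_t-A_s$. For $c\in D$,
\[
\int_{[s,t)}\scal{y^n-c,\mathrm{d}K^n}+\frac1{2r}\int_{[s,t)}|y^n-c|^2\dd A^n\ge0 .
\]
The measures have bounded mass and their distribution functions converge uniformly, so the inequality passes to the limit. Hence $\langle\dot K,c-y\rangle\le\frac{\dot A}{2r}|c-y|^2$ a.\,e., first for countably many $c$ and then for all $c\in D$. It remains to apply (P1).
\end{proof}

Geodesics provide explicit solutions.

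\begin{lemma}\label{l5}
Let $\gamma:[-1,1]\to D$ be locally shortest with constant speed, let $s<t$, and put $M_u=\E_u\sign(W^1_t-W^1_s)$. Then $Y=\gamma(M)$ is the first component of a solution on $[s,t]$ with zero drift. It starts at $\gamma(0)$ and ends at $\gamma(\pm1)$, each sign having probability $1/2$.
\end{lemma}

\begin{proof}
The It\^o--Tanaka and occupation formulas give $\mathrm{d}Y=\dot\gamma(M)\dd M+\frac12\ddot\gamma(M)\dd\langle M\rangle$. By \eqref{e2}, the last term is normal.
\end{proof}

\section{A priori estimates}\label{apr}

The results of this section hold on any subinterval of $[0,T]$, and in any filtration satisfying the usual conditions in which $W$ is a Brownian motion.

\subsection{The variation of the reflection term}

For smooth boundaries, a bound of the following type comes from It\^o's formula for the distance to the boundary, cf.\ \cite{EKP,CNR}. We obtain it from the variational inequality alone.

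\begin{proposition}\label{p1}
For every solution with drift $g$ we have $\mathrm{d}K=k\dd t$, where
\begin{equation}\label{a1}
k\in N(Y),\qquad|k|\le|g|+\frac1{2r}|Z|^2\qquad\text{a.\,e.}
\end{equation}
\end{proposition}

\begin{proof}
Put $A_t=t+V(K)_t+\int_0^t(|g|+|Z|^2)\dd s$ and $\tau_u=\inf\{t:A_t>u\}\wedge T$. In the filtration $(\F_{\tau_u})$, the process $\hat Y_u=Y_{\tau_u}$ satisfies
\[
\mathrm{d}\hat Y=(\hat k-\hat g)\dd u+\mathrm{d}\hat M,\qquad\mathrm{d}\operatorname{tr}\langle\hat M\rangle=\hat q\dd u ,
\]
with a martingale $\hat M$. Here $\hat k,\hat g,\hat q$ are the predictable densities of $\mathrm{d}K$, $g\dd t$, $|Z|^2\dd t$ with respect to $\mathrm{d}A$, evaluated at $\tau_u$ and set to zero for $u>A_T$. They are bounded by $1$, and $\hat k\in N(\hat Y)$ almost everywhere. We test \eqref{e1} with the future value $\hat Y_{u+h}$, $0<h\le1$:
\[
\langle\hat k_u,\hat Y_{u+h}-\hat Y_u\rangle\le\frac{|\hat k_u|}{2r}|\hat Y_{u+h}-\hat Y_u|^2 .
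\]
Let $\vartheta$ be predictable, with values in $[0,1]$, and supported in a bounded time interval. We multiply by $\vartheta_u/h$, take expectations, and integrate in $u$. The martingale increment drops out on the left, and we get
\[
\E\int\vartheta_u\Big\langle\hat k_u,\frac1h\int_u^{u+h}(\hat k-\hat g)\dd s\Big\rangle\dd u
\le\E\int\vartheta_u\frac{|\hat k_u|}{2r}\,\frac1h\int_u^{u+h}\hat q\dd s\dd u+C\sqrt h .
\]
Let $h\to0$. Since $\vartheta$ is arbitrary, $|\hat k|^2\le\langle\hat k,\hat g\rangle+|\hat k|\hat q/(2r)$ a.\,e. This means that $\mathrm{d}V(K)\le(|g|+|Z|^2/(2r))\dd t$.
\end{proof}

\subsection{Convex functions of a solution}

We regularize a geodesically convex function by its \emph{Euclidean} Moreau envelope. The $C^{1,1}$ regularity of such envelopes is familiar from \cite{PR}. The point here is that, at points of $D$, the envelope is almost convex and its outward normal derivatives are almost nonnegative.

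\begin{proposition}\label{p2}
Let $\Phi:D\to\R$ be bounded, lower semicontinuous, and $\mu$-convex, and let $(Y,Z,K)$ be a solution with drift $g$. If $g=0$, put $H=0$. Otherwise assume that $H:D\times\R^d\to\R$ is continuous, that $|H(a,v)|\le C|v|$, and that
\begin{equation}\label{a2}
\limsup_{s\downarrow0}\frac{\Phi(\Pi(a+sv))-\Phi(a)}{s}\le H(a,v)\qquad\text{for all }a\in D,\ v\in\R^d .
\end{equation}
Put $\tau_n=\inf\{t:\int_0^t(|g|+|Z|^2)\dd s\ge n\}\wedge T$. Then, for all stopping times $\sigma\le\tau\le\tau_n$,
\begin{equation}\label{a3}
\Phi(Y_\sigma)\le\E_\sigma\Big[\Phi(Y_\tau)+\int_\sigma^\tau\big(H(Y_s,g_s)-\mu|Z_s|^2\big)\dd s\Big].
\end{equation}
\end{proposition}

\begin{proof}
For small $\ve>0$ and $x\in\R^d$ put
\[
\Phi_\ve(x)=\min_{y\in D}\Big(\Phi(y)+\frac{|x-y|^2}{2\ve}\Big).
\]
The function $\Phi_\ve-|\cdot|^2/(2\ve)$ is concave, and the set $J_\ve(x)$ of minimizers has closed graph. For $a\in D$ let $\beta_\ve(a)$ be the maximum of $|a-y|^2/\ve$ over $y\in J_\ve(a)$. For such $y$ we have $|a-y|^2/\ve\le2(\Phi(a)-\Phi(y))$. Thus $\beta_\ve\le C$ and $|a-y|\le C\sqrt\ve$. Lower semicontinuity now gives
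\begin{equation}\label{a4}
\beta_\ve(a)\to0,\qquad\Phi_\ve(a)\to\Phi(a)\qquad\text{as }\ve\to0,\ \text{ for every }a\in D .
\end{equation}
The constants below do not depend on $\ve$ or $a$.

\emph{Step 1: second differences.} Fix $a\in D$. Let $|x-a|$ and $|v|$ be smaller than $\ve^2$, and so small that all $y_\pm\in J_\ve(x\pm v)$ satisfy
\[
|a-y_\pm|^2\le\ve\beta_\ve(a)+\ve^2 .
\]
Choose such points and put $\bar y=(y_++y_-)/2$ and $\delta=|y_+-y_-|/2\le C\sqrt\ve$. Let $\gamma:[-1,1]\to D$ be a geodesic from $y_-$ to $y_+$. Then $\delta\le|\dot\gamma|\le2\delta$, and
\[
\nu:=\bar y-\gamma(0)=\frac12\int_{-1}^1(1-|s|)\,\ddot\gamma(s)\dd s .
\]
Since $a\in D$ and $\ddot\gamma(s)\in N(\gamma(s))$, we have
\[
\scal{x-\gamma(0),\ddot\gamma(s)}\le|\ddot\gamma(s)|\Big(|x-a|+\frac{|a-\gamma(s)|^2}{2r}+2\delta\Big).
\]
Moreover $|\ddot\gamma|\le4\delta^2/r$ and $|\gamma(s)-y_+|\le4\delta$. Therefore
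\[
|x-\gamma(0)|^2\le|x-\bar y|^2+2\scal{x-\gamma(0),\nu}
\le|x-\bar y|^2+C\delta^2\big(\delta+\ve\beta_\ve(a)+\ve^2\big).
\]
The parallelogram identity and $\mu$-convexity give
\begin{align*}
\tfrac12\big(|x+v-y_+|^2+|x-v-y_-|^2\big)&\ge|x-\bar y|^2+(\delta-|v|)^2,\\
\tfrac12\big(\Phi(y_+)+\Phi(y_-)\big)&\ge\Phi(\gamma(0))+\mu\delta^2 .
\end{align*}
Using $\gamma(0)$ as a competitor in the definition of $\Phi_\ve(x)$, we obtain
\begin{equation}\label{a5}
\frac{\Phi_\ve(x+v)+\Phi_\ve(x-v)}2-\Phi_\ve(x)
\ge\mu\delta^2+\frac{(\delta-|v|)^2-C\delta^2(\delta+\ve\beta_\ve(a)+\ve^2)}{2\ve}.
\end{equation}
If $\delta\ge2|v|$, the numerator is at least $\delta^2(\frac14-C\sqrt\ve)\ge0$, and the right-hand side is at least $\mu|v|^2$. If $\delta<2|v|$, then $\delta\le2\ve^2$, and we use
\[
\mu\delta^2+\frac{(\delta-|v|)^2}{2\ve}\ge\frac{\mu|v|^2}{1+2\ve\mu}.
\]
In both cases the right-hand side of \eqref{a5} is at least $(\mu-C\beta_\ve(a)-C\ve)|v|^2$. Consequently, in the sense of distributions,
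\begin{equation}\label{a6}
\nabla^2\Phi_\ve\ge2\big(\mu-C\beta_\ve(a)-C\ve\big)I\qquad\text{in a neighborhood of }a .
\end{equation}
Being also semiconcave, $\Phi_\ve$ is of class $C^1$ near $D$. In particular $J_\ve(a)$ consists of one point $y=y_\ve(a)$, and $\nabla\Phi_\ve(a)=(a-y)/\ve$.

\emph{Step 2: first derivatives.} For $k\in N(a)$, \eqref{e1} with $c=y$ gives
\begin{equation}\label{a7}
\scal{\nabla\Phi_\ve(a),k}\ge-\frac{\beta_\ve(a)}{2r}|k| .
\end{equation}
For $v\in\R^d$ and small $s>0$ put $y_s=\Pi(y+sv)$ and $\nu_s=y+sv-y_s\in N(y_s)$. Then $|\nu_s|\le s|v|$ and $|y_s-y|\le2s|v|$. Using $y_s$ as a competitor at $a+sv$, we find
\begin{align*}
\Phi_\ve(a+sv)-\Phi_\ve(a)&\le\Phi(y_s)-\Phi(y)+\frac{|a-y+\nu_s|^2-|a-y|^2}{2\ve}\\
&\le\Phi(y_s)-\Phi(y)+\frac{s|v|}{2r\ve}|a-y_s|^2+O(s^2).
\end{align*}
Under assumption \eqref{a2} this yields
\begin{equation}\label{a8}
\scal{\nabla\Phi_\ve(a),v}\le H(y_\ve(a),v)+\frac{\beta_\ve(a)}{2r}|v| .
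\end{equation}

\emph{Step 3: It\^o's formula.} By Proposition \ref{p1}, $\int_0^{\tau_n}(|k|+|g|+|Z|^2)\dd s$ is bounded. We apply It\^o's formula to mollifications of $\Phi_\ve$ and let the mollification radius tend to zero. The functions and their gradients converge uniformly on $D$. By \eqref{a6} and compactness, the Hessians are bounded from below on $D$, so Fatou's lemma applies to the second order term. With \eqref{a6}--\eqref{a8} we get
\begin{align*}
\Phi_\ve(Y_\sigma)\le{}&\E_\sigma\Big[\Phi_\ve(Y_\tau)+\int_\sigma^\tau\big(H(y_\ve(Y),g)-\mu|Z|^2\big)\dd s\Big]\\
&+C\,\E_\sigma\int_\sigma^\tau\big(\beta_\ve(Y)+\ve\big)\big(|k|+|g|+|Z|^2\big)\dd s .
\end{align*}
Now \eqref{a3} follows from \eqref{a4} by dominated convergence.
\end{proof}

\subsection{Comparison of two solutions}

In this subsection $D$ has $p$-convex geometry. We call a drift $g$ \emph{admissible} if $g=0$, or if the geometry is regular and $g\in\B$.

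\begin{lemma}\label{l6}
Let $(Y,Z,K)$ be a solution with drift $g$ on an interval of length $\theta$. Assume that $g=0$ or that the geometry is regular, and that $|g|\le\alpha+L|Z|$ with $\alpha\in\B$. Then, with $C_0$ depending only on $D$,
\begin{equation}\label{a9}
\|Z\|_\B^2\le C_0\big(1+L^2\theta+\sqrt\theta\,\|\alpha\|_\B\big),\qquad
\big\||k|^{1/2}\big\|_\B^2\le\sqrt\theta\,\|g\|_\B+\frac{\|Z\|_\B^2}{2r}.
\end{equation}
\end{lemma}

\begin{proof}
Apply Proposition \ref{p2} to the function $\phi$ of Lemma \ref{l3}, with $H(a,v)=C|v|$ in the regular case. We have $C|g|\le C\alpha+\frac14|Z|^2+C^2L^2$. The term $\frac14|Z|^2$ is integrable up to $\tau_n$ and can be absorbed. The first bound follows as $n\to\infty$, and the second one follows from \eqref{a1}.
\end{proof}

For two solutions we write $\bar Y=Y-Y'$, $\bar Z=Z-Z'$, and so on.

\begin{proposition}\label{p3}
Two solutions with terminal values $\xi,\xi'$ and admissible drifts $g,g'$ satisfy
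\begin{align}
|\bar Y_t|^p&\le C\,\E_t\Big[e^{C\int_t^T|g|\dd s}\Big(|\bar\xi|^p+\int_t^T|\bar Y|^{p-1}|\bar g|\dd s\Big)\Big],\label{a10}\\
\E_\sigma\int_\sigma^T|\bar Z|^2\dd s&\le\E_\sigma\Big[|\bar\xi|^2+\int_\sigma^T\Big(2|\bar Y||\bar g|+\frac{|k|+|k'|}{r}|\bar Y|^2\Big)\dd s\Big],\label{a11}
\end{align}
where $C$ depends only on $D$. In particular, for a given terminal value and admissible drift there is at most one solution.
\end{proposition}

\begin{proof}
By Proposition \ref{p1}, $(Y,Y')$ is a solution in $D\times D$ with drift $(g,g')$. We apply Proposition \ref{p2} to $\Psi$ and put $S=\Psi(Y,Y')$. Almost surely $\tau_n=T$ for large $n$. If $g=g'=0$, we obtain $S_t\le\E_tS_T$, and \eqref{a10} follows from \eqref{e3}.

In the regular case we take for $H$ the right-hand side of \eqref{e4}. Then
\[
S_t+C\int_0^t\big(|g|S+|\bar g||\bar Y|^{p-1}\big)\dd s
\]
is a continuous local submartingale. Put $\Gamma_t=\exp(C\int_0^t|g|\dd s)$. By the product rule, $\Gamma_tS_t+C\int_0^t\Gamma|\bar g||\bar Y|^{p-1}\dd s$ is a local submartingale as well. It is dominated by an integrable variable according to Lemma \ref{A1}, and \eqref{a10} follows.

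Finally, \eqref{e1} gives $2\langle\bar Y,\bar k\rangle\ge-\frac1r(|k|+|k'|)|\bar Y|^2$. Thus \eqref{a11} follows from It\^o's formula for $|\bar Y|^2$ and Lemma \ref{l6}.
\end{proof}

\section{The backward catching-up algorithm}\label{dis}

Let $\Lip_t(\Lambda)$ be the class of random variables $F(W)$, where $F$ depends only on the path on $[0,t]$ and is $\Lambda$-Lipschitz for the sup-norm. A drift is called \emph{$\Lambda$-Lipschitz} if $g_s=G(s,W)$ with $G$ Borel, $|G|\le\Lambda$, and $g_s\in\Lip_s(\Lambda)$ for every $s$. Conditional expectations of such variables are defined for every path, as in Lemma \ref{A2}.

\subsection{Short time intervals}

No assumption on the geometry of $D$ is needed in this subsection. Consider an interval $[S,S+\theta]$, a $D$-valued variable $\xi\in\Lip_{S+\theta}(\Lambda)$, and a $\Lambda$-Lipschitz drift $g$. For $h=\theta/n$ and $t_j=S+jh$ we put $y_n=\xi$ and, for $j=n-1,\dots,0$,
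\begin{equation}\label{k1}
\hat y_j=\E_{t_j}\Big[y_{j+1}+\int_{t_j}^{t_{j+1}}g\dd s\Big],\qquad y_j=\Pi\hat y_j,\qquad\kappa_j=\hat y_j-y_j\in N(y_j).
\end{equation}
We interpolate by $Y^h_S=y_0$ and $Y^h_t=\E_t[y_{j+1}+\int_t^{t_{j+1}}g\dd s]$ for $t\in(t_j,t_{j+1}]$.

\begin{lemma}\label{l7}
There are $\theta(\Lambda)>0$ and $C_1=C_1(\Lambda)$ such that, for $\theta\le\theta(\Lambda)$ and every $n$, the recursion \eqref{k1} is well defined and
\begin{equation}\label{k2}
y_j\in\Lip_{t_j}(2\Lambda),\qquad|\kappa_j|\le C_1h,\qquad\dist(Y^h_t,D)\le C_1h .
\end{equation}
\end{lemma}

\begin{proof}
Put $C_1=16m\Lambda^2/r+\Lambda$ and assume that $C_1\theta<r$. Suppose that $y_{j+1}\in\Lip_{t_{j+1}}(\Lambda_{j+1})$ with $\Lambda_{j+1}\le2\Lambda$. By Lemmas \ref{l1} and \ref{A2}, the points $\hat y_j$ and $Y^h_t$, $t\in(t_j,t_{j+1}]$, lie within distance $C_1h$ of $D$ for every path. By (P2), $y_j\in\Lip_{t_j}(\Lambda_j)$ with
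\[
\Lambda_j=(1-C_1h/r)^{-1}(\Lambda_{j+1}+\Lambda h).
\]
Starting from $\Lambda_n=\Lambda$, this gives $\Lambda_j\le(1+\theta)(1-C_1\theta/r)^{-1}\Lambda$. For small $\theta$ the last number is at most $2\Lambda$, which closes the induction.
\end{proof}

\begin{proposition}\label{p4}
After decreasing $\theta(\Lambda)$ if necessary, for $\theta\le\theta(\Lambda)$ the processes $Y^h$ converge uniformly in probability to the first component of a solution on $[S,S+\theta]$ with terminal value $\xi$ and drift $g$. Moreover $Y_S\in\Lip_S(2\Lambda)$.
\end{proposition}

\begin{proof}
Put $K^h_t=\sum_{t_j<t}\kappa_j$. The martingale representation theorem provides a square integrable $Z^h$ such that
\begin{equation}\label{k3}
Y^h_t=\xi+\int_t^{S+\theta}g\dd s-\int_t^{S+\theta}Z^h\dd W-\big(K^h_{S+\theta}-K^h_t\big).
\end{equation}
Consider a second step size $h'$, and put $\bar Y=Y^h-Y^{h'}$ and $\bar Z=Z^h-Z^{h'}$. Between the grid points we have $\mathrm{d}\bar Y=\bar Z\dd W$. At a grid point $s$ we use $|\bar Y_{s+}|^2\ge|\bar Y_s|^2+2\langle\bar Y_s,\bar Y_{s+}-\bar Y_s\rangle$. Hence
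\[
\E|\bar Y_t|^2+\E\int_t^{S+\theta}|\bar Z|^2\dd s
\le-2\,\E\sum_{t_j\ge t}\langle\bar Y_{t_j},\kappa_j\rangle+2\,\E\sum_{t'_j\ge t}\langle\bar Y_{t'_j},\kappa'_j\rangle .
\]
As in \cite{KMR}, we test each approximation with the projection of the other one. Inequality \eqref{e1} with $c=\Pi Y^{h'}_{t_j}$, together with \eqref{k2}, gives
\[
-\langle\bar Y_{t_j},\kappa_j\rangle\le C_1h\Big(Ch'+\frac1r|\bar Y_{t_j}|^2\Big),
\]
and the second sum is estimated in the same way. If $4C_1\theta/r\le1/2$, we conclude that
\[
\sup_t\E|\bar Y_t|^2+\E\int_S^{S+\theta}|\bar Z|^2\dd s\le C(h+h').
\]
So $Z^h$ converges in $L^2$, and by \eqref{k3} the variables $K^h_t$ converge in $L^2$ for every $t$. Since $|K^h_t-K^h_s|\le C_1(|t-s|+h)$, the processes $K^h$ converge uniformly in probability to a process with Lipschitz paths. By \eqref{k3}, $Y^h$ converges uniformly in probability to a continuous process $Y$, which is $D$-valued by \eqref{k2}. Lemma \ref{l4}, applied along a subsequence with $A^h_t=C_1h\,\#\{j:t_j<t\}$, gives \eqref{s2}. The last assertion follows from Lemma \ref{A2}\,(ii).
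\end{proof}

\subsection{Continuation}

The time of existence in Proposition \ref{p4} depends on the Lipschitz constant. As in the smooth theory \cite{Pic,Arn}, convex geometry prevents this constant from blowing up.

\begin{proposition}\label{p5}
Let $D$ have $p$-convex geometry, let $\xi\in\Lip_T(\Lambda)$ be $D$-valued, and let $g$ be an admissible $\Lambda$-Lipschitz drift. Then a solution exists on $[0,T]$.
\end{proposition}

\begin{proof}
We claim that there is $\Lambda^*\ge\Lambda$, depending only on $D,\Lambda,T$, with the following property. If a solution exists on $[t,T]$ and $Y_t$ belongs to some class $\Lip_t(\Lambda')$, then $Y_t\in\Lip_t(\Lambda^*)$.

On an extension of the probability space, let $W'$ be a Brownian motion which is independent of $W$ on $[0,t]$ and has the same increments as $W$ on $[t,T]$. Evaluating the solution and the data at $W'$, we obtain a second solution on $[t,T]$ driven by the same increments. We work in the filtration of $(W,W')$. The variable $\Delta=\sup_s|W_s-W'_s|$ is known at time $t$, and $|\bar\xi|,|\bar g|\le\Lambda\Delta$. By \eqref{a10} and Young's inequality,
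\[
\E_t|\bar Y_s|^p\le C\Delta^p+C\int_s^T\E_t|\bar Y_u|^p\dd u,\qquad t\le s\le T .
\]
Gronwall's lemma gives $|\bar Y_t|\le\Lambda^*\Delta$ almost surely. The law of $(W,W')$ on $[0,t]$ has full support and $Y_t$ is a continuous functional, so the claim follows.

We can now apply Proposition \ref{p4} repeatedly, going backward from $T$ in steps of the fixed length $\theta(\Lambda^*)$.
\end{proof}

\section{Arbitrary terminal values}\label{gen}

We first remove the regularity assumptions on the data while keeping the drift given.

\begin{proposition}\label{p6}
Let $D$ have $p$-convex geometry. For every $D$-valued terminal value $\xi$ and every admissible drift $g$ there is exactly one solution.
\end{proposition}

\begin{proof}
Uniqueness is part of Proposition \ref{p3}. Suppose that solutions exist for data $(\xi^n,g^n)$, where the drifts are admissible and bounded in $\B$, and that $\xi^n\to\xi$ and $g^n\to g$ in $L^2$. We show that a solution exists for $(\xi,g)$.

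Since $D$ is bounded, \eqref{a10} gives $|Y^n_t-Y^l_t|^p\le C\,\E_tR_{n,l}$, where
\[
R_{n,l}=e^{C\int_0^T|g^n|\dd s}\Big(|\xi^n-\xi^l|^p+\int_0^T|g^n-g^l|\dd s\Big).
\]
By Lemma \ref{A1}, $R_{n,l}\to0$ in $L^1$. Doob's inequality shows that $Y^n$ converges uniformly in probability, and hence $\sup_t|Y^n_t-Y^l_t|\to0$ in every $L^q$ with $q<\infty$. By Lemmas \ref{l6} and \ref{A1}, the variables $\int_0^T|k^n|\dd s$ are bounded in $L^2$. Thus \eqref{a11} shows that $Z^n$ converges in $L^2$, and by the equation $K^n$ converges uniformly in probability. The majorants
\[
A^n_t=\int_0^t\Big(|g^n|+\frac1{2r}|Z^n|^2\Big)\dd s
\]
from \eqref{a1} converge uniformly in probability to an absolutely continuous process. Lemma \ref{l4}, applied along a subsequence, shows that the limit is a solution.

By Proposition \ref{p5} and Lemma \ref{A2}\,(iii), we obtain a solution for every $\xi$ and every bounded admissible $g$. For general $g\in\B$ we repeat the argument with $g^n=g\mathbf 1_{\{|g|\le n\}}$.
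\end{proof}

We come to the main result.

\begin{theorem}\label{t1}
Let $D\subset\R^d$ be $r$-prox-regular with regular $p$-convex geometry, and let $f$ be a Lipschitz generator. Then Problem \ref{PB} has exactly one solution for every $D$-valued terminal value $\xi$. This solution satisfies $Z\in\B$, the process $K$ is absolutely continuous, and
\[
|\dot K|\le|f(\cdot,Y,Z)|+\frac1{2r}|Z|^2 .
\]
Moreover, with a constant independent of the terminal values,
\begin{equation}\label{m1}
\|Y-Y'\|+\|Z-Z'\|_\B\le C\|\xi-\xi'\| .
\end{equation}
\end{theorem}

\begin{proof}
We work on $[T-\theta,T]$ with $\theta\le1$. Let $\mathcal M$ be the set of pairs $(U,V)$, where $U$ is continuous, adapted, and $D$-valued, and $\|V\|_\B^2\le2C_0$ with $C_0$ from \eqref{a9}. It is complete for the distance $\Delta=\|U-U'\|+\|V-V'\|_\B$. To $(U,V)\in\mathcal M$ we assign the pair $(Y,Z)$ given by Proposition \ref{p6} for the drift $g=f(\cdot,U,V)$.

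By \eqref{s1}, $\|g\|_\B\le C$ uniformly on $\mathcal M$. Lemma \ref{l6} with $\alpha=|g|$ shows that $\mathcal M$ is mapped into itself if $\theta$ is small, and that $\||k|^{1/2}\|_\B\le C$.

Consider two elements of $\mathcal M$ at distance $\Delta$ and two terminal values. Then $\|\bar g\|_\B\le C\Delta$. From \eqref{a10}, the Cauchy--Schwarz inequality, and Lemma \ref{A1} we get
\[
\|\bar Y\|^p\le C\|\bar\xi\|^p+C\sqrt\theta\,\Delta\,\|\bar Y\|^{p-1}.
\]
From \eqref{a11} we get $\|\bar Z\|_\B^2\le C(\|\bar Y\|^2+\sqrt\theta\,\Delta\|\bar Y\|)$. Together,
\begin{equation}\label{m2}
\|\bar Y\|+\|\bar Z\|_\B\le C\big(\|\bar\xi\|+\sqrt\theta\,\Delta\big),
\end{equation}
where $C$ does not depend on $\theta$. For small $\theta$ our map is a contraction, and its fixed point solves Problem \ref{PB} on $[T-\theta,T]$.

Conversely, the drift of any solution of Problem \ref{PB} satisfies $|g|\le\alpha+L|Z|$ with $\alpha=|f(\cdot,a_0,0)|+L\diam D$. By Lemma \ref{l6}, the solution belongs to $\mathcal M$ if $\theta$ is small, so it is the fixed point. Inequality \eqref{m2} gives \eqref{m1} on this interval. The length $\theta$ depends neither on the terminal value nor on the position of the interval, and finitely many repetitions cover $[0,T]$. The assertions on $K$ are those of Proposition \ref{p1}.
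\end{proof}

For the zero generator, the condition of Definition \ref{d2} is also necessary. The construction of $\Psi$ as an envelope follows an idea of Kendall for manifolds, see \cite{Ken90,Ken92}.

\begin{theorem}\label{t2}
Let $D\subset\R^d$ be $r$-prox-regular, let $f=0$, and let $p\ge1$. The following statements are equivalent.
\begin{itemize}
\item[{\rm(i)}] Problem \ref{PB} is solvable for every $\xi$, and there is a constant $C$ such that any two solutions satisfy $|Y_t-Y'_t|^p\le C\,\E_t|\xi-\xi'|^p$ for all $t$.
\item[{\rm(ii)}] The set $D$ has $p$-convex geometry.
\end{itemize}
\end{theorem}

\begin{proof}
Propositions \ref{p3} and \ref{p6} show that (ii) implies (i). Assume (i). Put $\Psi_0(a,b)=|a-b|^p$ and, for $x\in D\times D$,
\[
\Psi_{n+1}(x)=\inf_\gamma\tfrac12\big(\Psi_n(\gamma(-1))+\Psi_n(\gamma(1))\big),
\]
where $\gamma:[-1,1]\to D\times D$ runs through the geodesics with $\gamma(0)=x$. Constant curves are allowed, so $\Psi_n$ decreases to a limit $\Psi_\infty$. This limit is midpoint convex along geodesics.

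By construction, $\Psi_n(x)$ is the infimum of the average of $\Psi_0$ over the leaves of a binary tree of geodesics with depth $n$ and root $x$. Divide $[0,T]$ into $n$ intervals and apply Lemma \ref{l5} on each of them, choosing the geodesic according to the preceding signs. This realizes the tree as a pair of solutions which starts at $x$ and ends at a uniformly distributed leaf. Hence (i) gives $\Psi_0\le C\Psi_n$, and $\Psi_\infty$ satisfies \eqref{e3}.

Let $\Psi$ be the lower semicontinuous envelope of $\Psi_\infty$. It also satisfies \eqref{e3}. Given a geodesic $\gamma$ in $D\times D$, choose points $x^i_\pm\to\gamma(\pm1)$ with $\Psi_\infty(x^i_\pm)\to\Psi(\gamma(\pm1))$, and geodesics $\gamma_i$ from $x^i_-$ to $x^i_+$. Lemma \ref{l5} and (i), applied to each component, show that $\gamma_i(0)\to\gamma(0)$. Therefore
\[
\Psi(\gamma(0))\le\liminf_i\Psi_\infty(\gamma_i(0))\le\tfrac12\big(\Psi(\gamma(-1))+\Psi(\gamma(1))\big).
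\]
A lower semicontinuous midpoint convex function on an interval is convex, and (ii) follows.
\end{proof}

\section{Particular classes of constraints}\label{par}

Throughout this section $D$ is $r$-prox-regular. We say that Problem \ref{PB} is \emph{well posed} on $D$ if the conclusions of Theorem \ref{t1} hold for every Lipschitz generator.

\begin{corollary}\label{c1}
If $(D,\rho)$ is a {\rm CAT(0)} space, then $D$ has regular $1$-convex geometry, and Problem \ref{PB} is well posed on $D$.
\end{corollary}

\begin{proof}
We take $\Psi=\rho$. This function is Lipschitz and satisfies \eqref{e3}. In a CAT(0) space the distance is convex along pairs of geodesics \cite[Proposition II.2.2]{BH}. Applying the map $x\mapsto\Pi(x+su)$ to a geodesic from $a$ to $b$ and using (P2), we get for small $s$
\[
\rho\big(\Pi(a+su),\Pi(b+sv)\big)\le\frac{r}{r-s|u|}\,\rho(a,b)+4s|u-v| .
\]
This implies \eqref{e4}.
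\end{proof}

By the curvature criterion of \cite{ABB} and the Cartan--Hadamard theorem, the corollary applies to every compact simply connected smooth domain in $\R^d$ whose boundary has at most one negative principal curvature at each point (with the convention that balls have positive curvatures). It also applies to Cartesian products of the planar sets considered next.

\begin{corollary}\label{c2}
Assume that $d=2$, or that $(D,\rho)$ is locally {\rm CAT(0)}. If $D$ is simply connected, then Problem \ref{PB} is well posed on $D$. Otherwise uniqueness fails already for $f=0$ and a constant terminal value.
\end{corollary}

\begin{proof}
A closed, rectifiably connected subset of the plane with trivial first homology is CAT(0) in its path metric \cite{Ric}. A complete, simply connected, locally CAT(0) length space is CAT(0) by \cite[Theorem II.4.1]{BH}. So the first assertion follows from Corollary \ref{c1}.

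Assume that $D$ is not simply connected, and fix $o\in D$. Uniformly close curves in $D$ with common endpoints are homotopic, as one sees by projecting their linear interpolation. Hence every loop is homotopic to a rectifiable one, and the Arzel\`a--Ascoli theorem provides a shortest non-contractible loop $\gamma:[-1,1]\to D$ based at $o$, with constant speed. For the same reason, $\gamma$ is locally shortest. Lemma \ref{l5} gives a non-constant solution with terminal value $o$, and $Y\equiv o$ is another one.
\end{proof}

Without a sign condition on the curvature, well-posedness holds under a condition on the size of $D$. The function $\Psi$ in the next lemma is modeled on the one which Kendall \cite{Ken91} found for spherical caps.

\begin{lemma}\label{l8}
Assume that there is a Lipschitz function $\ell:D\to(0,\infty)$ such that
\begin{equation}\label{x1}
(\ell\circ\gamma)''+\frac{|\ddot\gamma|}{r}\,\ell\circ\gamma\le0
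\end{equation}
in the sense of distributions along every geodesic $\gamma$. Then $D$ has regular $p$-convex geometry for some $p$.
\end{lemma}

\begin{proof}
Put $c=\frac12(\min\ell)^2$, $\lambda=c/(\max\ell)^2$, $q=\frac12(1+1/\lambda)$, and
\[
\Psi(a,b)=\Big(\frac{|a-b|^2}{\ell(a)\ell(b)-c}\Big)^q .
\]
This is $|a-b|^{2q}$ times a positive Lipschitz function. Hence \eqref{e3} holds with $p=2q$, and \eqref{e4} follows from (P2).

Let $\gamma_1,\gamma_2$ be geodesics. We write
\[
\ell_i=\ell\circ\gamma_i,\qquad Q=|\gamma_1-\gamma_2|^2,\qquad R=\ell_1\ell_2-c,\qquad\kappa=\frac{|\ddot\gamma_1|+|\ddot\gamma_2|}{r},
\]
and work on an interval where $Q>0$. By \eqref{e1} and \eqref{e2},
\[
Q''\ge2|\dot\gamma_1-\dot\gamma_2|^2-\kappa Q\ge\frac{Q'^2}{2Q}-\kappa Q .
\]
The functions $\ell_i$ are concave, and \eqref{x1} gives, as an inequality between measures,
\[
R''\le-\kappa\ell_1\ell_2+2\ell_1'\ell_2'\le-\kappa R+\frac{R'^2}{2\ell_1\ell_2}\le-\kappa R+\frac{(1-\lambda)R'^2}{2R}.
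\]
With $A=Q'/Q$ and $B=R'/R$ we obtain $(\log Q-\log R)''\ge-\frac12A^2+\frac{1+\lambda}2B^2$. Thus $\psi=\Psi(\gamma_1,\gamma_2)$ satisfies
\[
\psi''\ge q\psi\Big(-\frac12A^2+\frac{1+\lambda}{2}B^2+q(A-B)^2\Big)\ge0 ,
\]
because $A^2\le(1+\lambda)B^2+(1+1/\lambda)(A-B)^2$. A continuous nonnegative function which is convex on every interval where it is positive is convex.
\end{proof}

\begin{corollary}\label{c3}
Problem \ref{PB} is well posed on $D$ in each of the following cases.
\begin{itemize}
\item[{\rm(i)}] $D$ is contained in an open ball of radius $r$.
\item[{\rm(ii)}] $D$ is contained in an open ball of radius $\sqrt2\,r$ whose center belongs to $D$.
\item[{\rm(iii)}] There is a convex function $\varphi\in C^1(\R^d)$ with $\max_D\varphi-\min_D\varphi<r$ and $\scal{\nabla\varphi(a),n}\ge|n|$ for all $a\in D$ and $n\in N(a)$.
\end{itemize}
In {\rm(i)} and {\rm(ii)}, the open ball cannot be replaced by the closed one.
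\end{corollary}

\begin{proof}
We verify \eqref{x1}, using $|\dot\gamma|^2\ge r|\ddot\gamma|$. Let $o$ be the center of the ball. In case (i), the function $\ell(a)=r^2-|a-o|^2$ satisfies
\[
(\ell\circ\gamma)''\le-2\big(r-|\gamma-o|\big)|\ddot\gamma|\le-\frac{|\ddot\gamma|}{r}\,\ell\circ\gamma .
\]
In case (ii) we take $\ell(a)=2r^2-|a-o|^2$ and use \eqref{e5}. In case (iii) we take $\ell=r+\min_D\varphi-\varphi$, which has values in $(0,r]$. Convexity of $\varphi$ gives $(\varphi\circ\gamma)''\ge\scal{\nabla\varphi(\gamma),\ddot\gamma}\ge|\ddot\gamma|$.

A circle of radius $r$ and a closed hemisphere of radius $r$ are $r$-prox-regular. They lie in closed balls as in (i) and (ii), respectively. Each of them contains a locally shortest loop, so that uniqueness fails by Lemma \ref{l5}.
\end{proof}

\begin{remark}
Condition (iii) is a version, for non-smooth sets, of the weak star-shape and smallness assumptions of \cite{CNR}. Our results do not contain the Markovian existence theorem of that paper. We also leave two questions open: whether solutions exist for all terminal values on sets without convex geometry, and whether $p$-convex geometry is automatically regular.
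\end{remark}

\appendix
\section{Appendix}\label{appe}

The first statement is the classical energy inequality, cf.\ \cite{Kaz}.

\begin{lemma}\label{A1}
Let $\alpha\ge0$ be progressive with $\E_\sigma\int_\sigma^T\alpha\dd s\le c$ for all stopping times $\sigma$. Then $\E_t(\int_t^T\alpha\dd s)^n\le n!\,c^n$ for all $n\ge1$. Consequently, for $g\in\B$ and $\lambda\ge0$,
\[
\E_t\exp\Big(\lambda\int_t^T|g|\dd s\Big)\le2\exp\Big(\frac{\lambda^2T}{2}\|g\|_\B^2\Big).
\]
\end{lemma}

\begin{proof}
Write the $n$-th power as $n!$ times an integral over $s_1<\dots<s_n$ and condition successively, starting with the last variable. For the second assertion take $\alpha=|g|^2$ and $c=\|g\|_\B^2$, use $\lambda|g|\le\alpha/(2c)+c\lambda^2/2$, and sum the exponential series.
\end{proof}

\begin{lemma}\label{A2}
The classes $\Lip_t(\Lambda)$ have the following properties.
\begin{itemize}
\item[{\rm(i)}] If $X\in\Lip_t(\Lambda)$ and $s\le t$, then $\E_sX\in\Lip_s(\Lambda)$ and $\E_s|X-\E_sX|^2\le4m\Lambda^2(t-s)$.
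\item[{\rm(ii)}] A limit in probability of $D$-valued elements of $\Lip_t(\Lambda)$ has a $D$-valued version in $\Lip_t(\Lambda)$.
\item[{\rm(iii)}] Every $D$-valued $\F_T$-measurable variable is an $L^2$-limit of $D$-valued elements of $\bigcup_\Lambda\Lip_T(\Lambda)$. Every bounded progressive process is an $L^2$-limit of uniformly bounded drifts, each of which is $\Lambda$-Lipschitz for some $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We define $\E_sX$ by integrating over the Brownian continuation of the path after time $s$. Attaching the same continuation to two paths does not increase their distance. For the variance, compare $X$ with its value on the path frozen at time $s$ and use Doob's inequality.

(ii) A subsequence converges on a set of full Wiener measure, which is dense. Being equi-Lipschitz, it converges everywhere.

(iii) Given $\ve>0$, choose a Lipschitz curve $\gamma:[0,1]\to D$ with $\ve$-dense image. Then $|\xi-\gamma(\vartheta)|\le\ve$ for some $[0,1]$-valued random variable $\vartheta$. Bounded Lipschitz functionals are dense in $L^2$ of Wiener measure. We approximate $\vartheta$ by such functionals with values in $[0,1]$ and compose with $\gamma$. For the second assertion, approximate by uniformly bounded adapted step processes, and then approximate their coefficients by Lipschitz functionals of the past with the same bound.
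\end{proof}

\end{document}
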